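\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathfrak{M}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Div}{div}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{An elementary proof of mode stability of blow-up\\
for wave maps without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wave maps from $\R^{1+3}$ to the three-sphere can blow up along an explicit
self-similar profile. Weissenbacher, Koch and Donninger proved that every
smooth mode of this profile with growth rate $\Re\lambda\ge0$ comes from a
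symmetry of the equation. We give a short proof of their theorem in which
every step can be checked by hand. After separation of variables, the Taylor
coefficients of a mode satisfy a three-term recurrence. We exhibit one
quadratic expression in these coefficients which, once non-negative, increases
along the recurrence, while smoothness at the light cone forces it to tend to
zero. It follows that the Taylor series terminates, and the resulting
polynomials are the symmetry modes. No supersymmetric transformations,
quasi-solutions or computer algebra are needed. The argument extends to all
dimensions $d\ge3$.
\end{abstract}

\section{Introduction}
A wave map is a critical point of the Dirichlet action for maps from Minkowski
space to a Riemannian manifold. We consider maps from $\R^{1+3}$ to $S^3$ and
describe the target by stereographic projection from the south pole. With the
denominator of the Christoffel symbols cleared, the equation for
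$u=(u_1,u_2,u_3)$ is
\begin{equation}\label{eq:wm}
(1+|u|^2)\,\Box u_i+2u_i\sum_{j}Q_0(u_j,u_j)-4\sum_j u_j\,Q_0(u_i,u_j)=0,
\end{equation}
where $\Box=-\partial_t^2+\Delta_x$ and
$Q_0(f,g)=-\partial_tf\,\partial_tg+\nabla_xf\cdot\nabla_xg$.

\subsection{The blow-up solution}
Equation~\eqref{eq:wm} is solved by
\[
u_0(t,x)=\frac{x}{1-t},
\]
which becomes singular at $(t,x)=(1,0)$. This solution is due to
Shatah~\cite{Sha} and, in closed form, to Turok and Spergel~\cite{TS}. The
simulations in~\cite{BCT} indicate that it is the generic blow-up profile. We
study its linear perturbations in the backward light cone $|x|\le1-t$.

\subsection{Symmetries of the wave maps equation}
Translations, Lorentz transformations, dilations and rotations of $S^3$ form a
symmetry group of dimension $17$, in which the stabiliser of $u_0$ has
dimension $4$. Differentiating along the orbit of $u_0$ gives $13$ solutions of
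the linearised equation, none of which decays. Mode stability asks that there
be no other non-decaying modes. Our proof does not take these $13$ solutions as
input: they appear at the end as the cases of equality in an estimate.

\subsection{Self-similar coordinates}
Set
\[
\tau=-\log(1-t),\qquad y=\frac{x}{1-t},\qquad r=|y|,\qquad
D=y\cdot\nabla_y=r\partial_r,\qquad X=\partial_\tau+D.
\]
The light cone becomes the cylinder $r\le1$, and $u_0=y$. Since
$\partial_t=e^\tau X$ and $\nabla_x=e^\tau\nabla_y$, we may cancel a factor
$e^{2\tau}$ and read~\eqref{eq:wm} with
\begin{equation}\label{eq:box}
\Box=\Delta-X(X+1),\qquad Q_0(f,g)=\nabla f\cdot\nabla g-Xf\,Xg.
\end{equation}
From now on all spatial derivatives are taken in $y$. The dot product is
extended bilinearly to $\C^3$.

\subsection{Mode stability}
\begin{definition}
A \emph{mode solution} with growth rate $\lambda\in\C$ is a non-zero
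$\Psi\in C^\infty(\overline B_1(0);\C^3)$ for which $e^{\lambda\tau}\Psi(y)$
satisfies the linearisation of~\eqref{eq:wm} at $u_0$.
\end{definition}

Our purpose is to give a new proof of the main theorem of~\cite{WKD}.

\begin{theorem}[Weissenbacher--Koch--Donninger]\label{thm:main}
If a mode solution has growth rate $\lambda$ with $\Re\lambda\ge0$, then
$\lambda\in\{0,1\}$. For $\lambda=1$, a basis of the space of modes consists of
the four functions
\[
y,\qquad e_i\qquad(i=1,2,3).
\]
For $\lambda=0$, a basis consists of the nine functions
\[
(|y|^2-3)e_i,\qquad e_i\times y,\qquad |y|^2e_i-3y_iy\qquad(i=1,2,3).
\]
\end{theorem}

Here $e_1,e_2,e_3$ is the standard basis of $\R^3$. In~\cite{WKD} these
functions are called $\Psi_{1,0}$, $\Psi^i_{0,1}$, $\Phi^i_{0,1}$,
$\Psi^i_{1,1}$ and $\Psi^i_{2,1}$, in this order. They are real, so the
real-valued modes are their real linear combinations.

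\begin{remark}
The proof has three steps.
\begin{itemize}
\item We separate variables, which leaves a scalar ordinary differential
equation (ODE) for a radial function $f(r)=\sum a_kr^k$.
\item On the unit circle this ODE is singular at $\pm1$ and $\pm i$. A mode has
no singularity at $\pm1$ and only a weak one at $\pm i$. Hence
$a_k=o(k^{-3})$.
\item We multiply the recurrence for $a_k$ by the complex conjugate of
$(\lambda+k-2)a_k$ and take real parts. The resulting monotonicity formula is
compatible with the decay of $a_k$ only if $f$ is a polynomial of degree at
most two.
\end{itemize}
The first step yields the same decomposition as in~\cite{WKD}. The other two
replace the rest of that proof. The only outside results we use are the
completeness of spherical harmonics, Parseval's identity and Fuchs' theorem on
regular singular points.
\end{remark}

\subsection{Related work}

\subsubsection{The co-rotational case}
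Bizo\'n~\cite{Biz} characterised the co-rotational modes as minimal solutions
of a three-term recurrence and computed their growth rates numerically from a
continued fraction. We follow him in reading off smoothness at the light cone
from the Taylor coefficients at the origin. Donninger and Aichelburg~\cite{DA}
excluded real unstable growth rates other than $\lambda=1$. The first complete
proof of co-rotational mode stability is due to Costin, Donninger and
Xia~\cite{CDX}. A shorter route is the quasi-solution method of Costin,
Donninger, Glogi\'c and Huang~\cite{CDGH,CDG}, surveyed in~\cite{Don24}. It
compares the ratios of consecutive Taylor coefficients with a fitted rational
approximation. By~\cite{DSA,Don11}, mode stability implies nonlinear stability
in this class.

\subsubsection{Stability without symmetry}
Weissenbacher, Koch and Donninger~\cite{WKD} discovered that the linearised
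system decouples in a Clebsch--Gordan basis. They remove the symmetry modes from
four of the resulting ODEs by supersymmetric transformations, and send the
singularity $r^2=-1$ to infinity by a M\"obius map. They then use nine
quasi-solutions. The error bounds for these rest on Wall's criterion, the
Phragm\'en--Lindel\"of principle and polynomial inequalities recorded in ten
supplementary files. Donninger and Moscatelli extended this approach to
dimensions $d\ge4$ in~\cite{DM1} and proved nonlinear stability in~\cite{DM2}.
For $d\ge4$ the M\"obius map is unnecessary, and outside the four exceptional
cases the recurrence in~\cite{DM1} is the one we use. We know of no earlier
proof of Theorem~\ref{thm:main} that avoids quasi-solutions.

\subsubsection{Positivity in three-term recurrences}
Propagating the sign of a Hermitian form along a recurrence is a classical
device. It underlies Van Vleck's theorem on continued fractions with partial
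denominators in the right half-plane~\cite{VV}, which suggested our argument,
and the theory of positive definite continued fractions~\cite{Wall}. In a
blow-up problem, a monotone quadratic form was recently used in~\cite{OAI} to
control the tail of a Laguerre expansion for a Schr\"odinger equation. Our
contribution is the particular form~\eqref{eq:E}, together with the observation
that it settles all angular momenta and the whole half-plane $\Re\lambda\ge0$.

\subsection{Overview}
Section~\ref{sec:decouple} reduces the problem to ODEs.
Section~\ref{sec:taylor} derives the recurrence and the decay of the Taylor
coefficients. The monotonicity formula is proved in Section~\ref{sec:energy}
and applied in Section~\ref{sec:proof}. Appendix~\ref{app:d}, which is not
needed for Theorem~\ref{thm:main}, treats higher dimensions.

\section{Decoupling the equation}\label{sec:decouple}
The results of this section are contained, in different notation,
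in~\cite[Section~2]{WKD}. We derive them here without representation theory.

\subsection{The linearised equation}
By~\eqref{eq:box} we have $\Box y=-2y$ and $Q_0(y_i,y_j)=\delta_{ij}-y_iy_j$.
The variations of the three terms of~\eqref{eq:wm} at $u=y$ in the direction
$\psi$ are therefore
\begin{gather*}
(1+r^2)\Box\psi_i-4y_i\,y\cdot\psi,\\
2(3-r^2)\psi_i+4y_i(\Div\psi-y\cdot X\psi),\\
-4\big(\psi_i-y_i\,y\cdot\psi+D\psi_i-r^2X\psi_i
+y\cdot\partial_i\psi-y_i\,y\cdot X\psi\big).
\end{gather*}
Their sum is the $i$th component of
$(1+r^2)\Box\psi+2(1-r^2)\psi-4D\psi+4r^2X\psi-4\M\psi$, where
\[
(\M\psi)_i=\sum_j(y_j\partial_i-y_i\partial_j)\psi_j .
\]
For $\psi=e^{\lambda\tau}\Psi(y)$ the operator $X$ acts on $\Psi$ as
$D+\lambda$, and we write $X=D+\lambda$ from here on. The equation for mode
solutions is thus
\begin{equation}\label{eq:mode}
(1+r^2)\Delta\Psi=\big[(X+2)(X-1)+4D+4\M\big]\Psi+r^2(X-1)(X-2)\Psi .
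\end{equation}

\subsection{Angular decomposition}
Let $\mathcal H_l$ be the space of $\C^3$-valued harmonic polynomials that are
homogeneous of degree $l$, and let
$\mathcal H_{l,\mu}=\{Y\in\mathcal H_l:\M Y=\mu Y\}$.

\begin{lemma}\label{lem:angular}
The space $L^2(S^2;\C^3)$ is the orthogonal sum of the restrictions of
$\mathcal H_{0,0}=\C^3$ and of the spaces $\mathcal H_{l,\mu}$ with $l\ge1$ and
$\mu\in\{-l-1,-1,l\}$. Moreover,
\[
\mathcal H_{1,-2}=\operatorname{span}\{y\},\quad
\mathcal H_{1,-1}=\operatorname{span}\{e_i\times y\},\quad
\mathcal H_{2,-3}=\operatorname{span}\{r^2e_i-3y_iy\}.
\]
\end{lemma}

\begin{proof}
The rotation fields $y_j\partial_i-y_i\partial_j$ preserve harmonicity and
degree. They are skew-symmetric on $L^2(S^2)$ and antisymmetric in $(i,j)$.
Hence, as noted in~\cite{DM1}, $\M$ is symmetric on $L^2(S^2;\C^3)$ and
preserves $\mathcal H_l$. By the completeness of spherical harmonics, it
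remains to find the eigenvalues of $\M$ on $\mathcal H_l$ and the three
eigenspaces.

Clearly $\M=0$ on $\mathcal H_0$. Let $l\ge1$ and
$0\neq Y\in\mathcal H_{l,\mu}$, and put $p=\Div Y$ and $q=y\cdot Y$. The
eigenvalue equation reads
\begin{equation}\label{eq:pq}
(\mu+1)Y=\nabla q-p\,y .
\end{equation}
We take its divergence, using $\Delta q=2p$, and its dot product with $y$. This
gives
\[
(\mu+l+1)\,p=0,\qquad (l-\mu)\,q=r^2p .
\]
If $p\ne0$, then $\mu=-l-1$. If $p=0$ and $q\ne0$, then $\mu=l$. If $p=q=0$,
then $\mu=-1$ by~\eqref{eq:pq}.

For $\mu=-l-1$, inserting $q=r^2p/(2l+1)$ in~\eqref{eq:pq} shows that $Y$ is a
multiple of $r^2\nabla p-(2l-1)p\,y$. Here $p$ is constant if $l=1$ and linear
if $l=2$. For $(l,\mu)=(1,-1)$, the map $Y$ is linear with $y\cdot Y=0$, so it
is antisymmetric. Thus the three eigenspaces lie in the stated spans.
Conversely, the listed polynomials are harmonic and satisfy~\eqref{eq:pq}.
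\end{proof}

\subsection{The radial equation}
From now on $(l,\mu)$ is one of the pairs in Lemma~\ref{lem:angular}. Let $\Psi$
be a mode solution and $Y\in\mathcal H_{l,\mu}$. We pair~\eqref{eq:mode} with
$Y$ on each sphere and use the symmetry of $\M$ and $\Delta_{S^2}$. The
coefficient
\begin{equation}\label{eq:coeff}
f(r)=\int_{S^2}\Psi(r\omega)\cdot\overline{Y(\omega)}\,d\omega
\end{equation}
belongs to $C^\infty([0,1])$ and solves
\begin{equation}\label{eq:ode}
\frac{1+r^2}{r^2}\big[D(D+1)-l(l+1)\big]f
=\big[(X+2)(X-1)+4D+4\mu\big]f+r^2(X-1)(X-2)f .
\end{equation}
Conversely, if $f$ solves~\eqref{eq:ode}, then $f(r)r^{-l}Y(y)$
solves~\eqref{eq:mode} for $r>0$.

\section{The Taylor coefficients}\label{sec:taylor}
We introduce the notation
\begin{equation}\label{eq:notation}
\begin{gathered}
c_k=\lambda+k-2,\qquad \alpha_k=k(k+1)-l(l+1),\qquad \nu=l(l+1)+4\mu+6,\\
\beta_k=c_k(c_k+5)-(k-1)(k-2)+\nu .
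\end{gathered}
\end{equation}
Since $\mu\ge-l-1$, we have $\nu\ge(l-1)(l-2)\ge0$.

\begin{lemma}\label{lem:taylor}
Let $f\in C^\infty([0,1])$ be a non-zero solution of~\eqref{eq:ode}. Then
$f(r)=\sum_{k\in K}a_kr^k$ for $0\le r<1$, where $K=\{l,l+2,l+4,\dots\}$ and
$a_l\ne0$. With $b_k=c_ka_k$ and $b_{l-2}=0$, we have
\begin{equation}\label{eq:rec}
\alpha_{k+2}\,a_{k+2}=\beta_k\,a_k+(c_k-1)\,b_{k-2}\qquad(k\in K).
\end{equation}
Furthermore, $k^3a_k\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Written out, equation~\eqref{eq:ode} is
\[
f''+\Big(\frac2r+\frac{2\lambda r}{r^2-1}-\frac{4r}{r^2+1}\Big)f'
+\frac{P(r^2)}{r^2(1-r^4)}f=0,
\]
where $P$ is a polynomial with $P(0)=-l(l+1)$. Its singular points in $\C$ are
$0$, $\pm1$ and $\pm i$. All are regular, with indices
\[
\{l,-l-1\}\ \text{at }0,\qquad \{0,1-\lambda\}\ \text{at }\pm1,\qquad
\{0,3\}\ \text{at }\pm i .
\]
We recall Fuchs' theorem~\cite[Chapter~4]{Tes}. At a regular singular point
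$s=0$ with indices $\sigma_1,\sigma_2$, where $\Re\sigma_1\ge\Re\sigma_2$,
there is a fundamental system
\[
f_1=s^{\sigma_1}h_1(s),\qquad f_2=s^{\sigma_2}h_2(s)+Cf_1\log s .
\]
Here $h_1,h_2$ are holomorphic near $0$, and $C=0$ unless $\sigma_1-\sigma_2$
is an integer.

\emph{The points $0$ and $1$.} Put $s=r$ and $s=1-r$, respectively. In both
cases one index is an integer. Hence $f=g_1+g_2s^\sigma$ with
$\sigma\notin\mathbb Z$, or $f=g_1+g_2\log s$, where $g_1,g_2$ are meromorphic
at $s=0$. Choose $N\in\mathbb N$ so that $s^Ng_1$ is holomorphic. If $g_2$ did
not vanish identically, some derivative of $s^Nf$ would be unbounded as
$s\downarrow0$. So $f=g_1$, and $g_1$ has no pole because $f$ is bounded. Thus
$f$ is holomorphic at $r=0$ and at $r=1$.

\emph{The recurrence.} The ODE has no singular point in $0<|r|<1$, so $f$
extends to a holomorphic function $\sum_{k\ge0}a_kr^k$ on the unit disc. Put
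$a_k=0$ for $k<0$. Comparing the coefficients of $r^k$ in~\eqref{eq:ode} gives
\[
\alpha_{k+2}a_{k+2}+\alpha_ka_k
=\big[(c_k+4)(c_k+1)+4k+4\mu\big]a_k+(c_k-1)c_{k-2}a_{k-2}
\]
for all $k\in\mathbb Z$, which rearranges to~\eqref{eq:rec}. The only $k\ge0$
with $\alpha_k=0$ is $k=l$. By induction, $a_k=0$ for $k\notin K$, and $a_l=0$
would imply $f=0$. In particular $f(-r)=(-1)^lf(r)$, so $f$ is holomorphic at
$r=-1$ too.

\emph{The points $\pm i$.} With $s=1\pm ir$, Fuchs' theorem gives
$f=g_1+g_2s^3\log s$ in the part of the disc near $\pm i$, where $g_1,g_2$ are
holomorphic at $s=0$. Therefore
$|f'''(r)|\le C\big(1+\big|\log|1+r^2|\big|\big)$ on the whole open disc. For
$r=\rho e^{i\theta}$ we have $\rho^2|\sin2\theta|\le|1+r^2|\le2$, so
$\int_0^{2\pi}|f'''(\rho e^{i\theta})|^2\,d\theta$ stays bounded as
$\rho\uparrow1$. Parseval's identity now yields $\sum k^6|a_k|^2<\infty$.
\end{proof}

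\section{A monotonicity formula}\label{sec:energy}
In this section and the next, $\Re\lambda\ge0$ and $f$ is as in
Lemma~\ref{lem:taylor}. For $k\in K$ we define
\begin{equation}\label{eq:E}
E_k=\alpha_{k+2}\Re\big(a_{k+2}\overline{b_k}\big)-2|b_k|^2 .
\end{equation}
The motivation is that singularities at $\pm i$ produce coefficients of
alternating sign, while for large $k$ the inequality $E_k>0$ prevents
$a_{k+2}/a_k$ from being close to $-1$.

Multiplying~\eqref{eq:rec} by $\overline{b_k}$ and taking real parts, we obtain
\begin{equation}\label{eq:E2}
E_k=\Re(\beta_k\overline{c_k})\,|a_k|^2-2|b_k|^2
+\Re\big((c_k-1)b_{k-2}\overline{b_k}\big).
\end{equation}
For $k\ge2$ we have $0\le k-2\le\Re c_k$, and hence $(k-2)\Re c_k\le|c_k|^2$.
Since $\nu\ge0$, it follows that
\begin{equation}\label{eq:beta}
\begin{aligned}
\Re(\beta_k\overline{c_k})
&=(\Re c_k+5)|c_k|^2+\big(\nu-(k-1)(k-2)\big)\Re c_k\\
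&\ge(k+3)|c_k|^2-(k-1)|c_k|^2=4|c_k|^2\qquad(k\ge2).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:mono}
Let $k\in K$ with $k>l$ and $k\ge3$, and put $\gamma_k=|c_k|^2/\alpha_k$. Then
\[
E_k\ge\gamma_kE_{k-2}+\frac1{24}|b_{k-2}|^2
\qquad\text{and}\qquad
\gamma_k\ge\Big(\frac{k-2}{k}\Big)^3 .
\]
\end{lemma}

\begin{proof}
From $0<\alpha_k\le k(k+1)$ we get $\gamma_k\ge\frac{(k-2)^2}{k(k+1)}$. The
right-hand side increases with $k$, so $\gamma_k\ge\frac1{12}$. The second
assertion follows because $(k+1)(k-2)\le k^2$.

By the definitions of $b_k$ and $E_{k-2}$,
\[
\Re\big(c_kb_{k-2}\overline{b_k}\big)
=|c_k|^2\Re\big(a_k\overline{b_{k-2}}\big)
=\gamma_k\big(E_{k-2}+2|b_{k-2}|^2\big).
\]
We insert this and~\eqref{eq:beta} into~\eqref{eq:E2} and complete the square:
\begin{align*}
E_k-\gamma_kE_{k-2}
&\ge2|b_k|^2-|b_k||b_{k-2}|+\tfrac16|b_{k-2}|^2\\
&=2\big(|b_k|-\tfrac14|b_{k-2}|\big)^2+\tfrac1{24}|b_{k-2}|^2 .\qedhere
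\end{align*}
\end{proof}

\begin{proposition}\label{prop:stop}
Suppose that $E_n\ge0$ for some $n\in K$ with $n\ge1$. Then $b_n=0$, and
$a_k=0$ for all $k>n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:mono} and induction, the sequence $k^3E_k$,
$k=n,n+2,\dots$, is non-negative and non-decreasing. By~\eqref{eq:E} and
Lemma~\ref{lem:taylor},
\[
k^3|E_k|\le Ck^6\big(|a_k|^2+|a_{k+2}|^2\big)\to0 .
\]
Hence $E_k=0$ for all $k\ge n$, and Lemma~\ref{lem:mono} gives $b_k=0$ for all
$k\ge n$. Finally, $c_k\ne0$ for $k\ge n+2\ge3$.
\end{proof}

\section{Mode stability for all $(l,\mu)$}\label{sec:proof}

\subsection{The smooth radial solutions}

\begin{proposition}\label{prop:radial}
For $\Re\lambda\ge0$, the non-zero solutions $f\in C^\infty([0,1])$
of~\eqref{eq:ode} are, up to constant factors, exactly the following.
\begin{center}
\begin{tabular}{cccccc}
\toprule
$(l,\mu)$ & $(2,-3)$ & $(1,-2)$ & $(1,-1)$ & $(0,0)$ & $(0,0)$\\
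\midrule
$\lambda$ & $0$ & $1$ & $0$ & $1$ & $0$\\
$f$ & $r^2$ & $r$ & $r$ & $1$ & $1-r^2/3$\\
\bottomrule
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
We normalise $a_l=1$. In each case we find an index to which
Proposition~\ref{prop:stop} applies.

\medskip\noindent
\textbf{Case $l\ge2$.} Since $b_{l-2}=0$, \eqref{eq:E2} and~\eqref{eq:beta}
give $E_l\ge2|b_l|^2\ge0$. Hence $f=r^l$ and $b_l=\lambda+l-2=0$, which forces
$l=2$ and $\lambda=0$. Now~\eqref{eq:rec} with $k=2$ reads $0=\beta_2=\nu$,
that is, $\mu=-3$.

\medskip\noindent
\textbf{Case $l=1$, $\mu=-2$.} This is the co-rotational case. Here $\nu=0$ and
$\beta_1=c_1(c_1+5)$, so~\eqref{eq:E2} gives $E_1=(\Re\lambda+2)|b_1|^2\ge0$.
Hence $f=r$ and $b_1=\lambda-1=0$.

\medskip\noindent
\textbf{Case $l=1$, $\mu=\pm1$.} Here $\nu=8+4\mu\ge4$ and
\[
10a_3=\beta_1=\lambda^2+3\lambda+4(\mu+1).
\]
We have $\Re(\beta_1\overline\lambda)\ge3|\lambda|^2$, and thus
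$|\beta_1|\ge3|\lambda|$. Consequently
\[
|(c_3-1)b_1|=|\lambda|\,|\lambda-1|\le\tfrac13|\beta_1|\,|\lambda+1|
=\tfrac{10}3|b_3| .
\]
Since $\nu\ge2$, the first line of~\eqref{eq:beta} gives
$\Re(\beta_3\overline{c_3})\ge6|c_3|^2$. By~\eqref{eq:E2},
$E_3\ge(6-2-\frac{10}3)|b_3|^2\ge0$. Hence $b_3=0$, so that $a_3=0$, $f=r$ and
$\beta_1=0$. From $|\beta_1|\ge3|\lambda|$ we obtain $\lambda=0$, and then
$\mu=-1$.

\medskip\noindent
\textbf{Case $l=0$.} Here $\nu=6$. The first two steps of~\eqref{eq:rec} are
$6a_2=(\lambda-1)(\lambda+2)$ and
\[
20a_4=(\lambda^2+5\lambda+6)a_2+(\lambda-1)(\lambda-2)
=\Big(\lambda+5+\frac{12}{\lambda+2}\Big)b_2 ,
\]
where we used $\lambda-1=6a_2/(\lambda+2)$ and $b_2=\lambda a_2$.
By~\eqref{eq:E}, $E_2\ge3|b_2|^2\ge0$. Hence $f=1+a_2r^2$ and $\lambda a_2=0$.
Either $\lambda=1$ and $a_2=0$, or $\lambda=0$ and $a_2=-\frac13$.

\medskip
Conversely, let $f$ be a polynomial from the table and let $n$ be its degree.
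The formulas above show that its coefficients satisfy~\eqref{eq:rec} for
$k\le n$. For $k=n+2$ the recurrence requires $(\lambda+n-1)(\lambda+n-2)=0$,
which holds in all five columns. For larger $k$ it is trivial. So $f$
solves~\eqref{eq:ode}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\Psi$ be a mode solution with $\Re\lambda\ge0$. Expand $\Psi(r\,\cdot)$ in
an orthonormal basis adapted to Lemma~\ref{lem:angular}. By
Proposition~\ref{prop:radial}, each coefficient~\eqref{eq:coeff} is zero or a
multiple of an entry of the table with the given $\lambda$. Since $\Psi\neq0$,
we conclude that $\lambda\in\{0,1\}$, and that $\Psi$ lies in
\[
\mathcal H_{1,-2}\oplus\mathcal H_{0,0}\quad\text{if }\lambda=1,\qquad
(r^2-3)\mathcal H_{0,0}\oplus\mathcal H_{1,-1}\oplus\mathcal H_{2,-3}
\quad\text{if }\lambda=0 .
\]
Conversely, all elements of these spaces are polynomials, and they
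solve~\eqref{eq:mode} by Proposition~\ref{prop:radial}. By
Lemma~\ref{lem:angular}, the two spaces have dimensions four and nine and have
the bases stated in the theorem. \qed

\appendix
\section{Higher dimensions}\label{app:d}
The same argument proves the main theorem of~\cite{DM1}. Let $d\ge4$ and
$\delta=d-2$. For maps $\R^{1+d}\to S^d$, equation~\eqref{eq:wm} has the
solution $u_0=y/\sqrt\delta$ of Bizo\'n and Biernat~\cite{BB}.

\begin{theorem}[Donninger--Moscatelli]
The smooth modes of $u_0$ with $\Re\lambda\ge0$ have $\lambda\in\{0,1\}$. They
are spanned by $y$ and $e_i$ for $\lambda=1$, and by $(r^2-d)e_i$,
$y_ie_j-y_je_i$ and $r^2e_i-d\,y_iy$ for $\lambda=0$, where $1\le i,j\le d$.
\end{theorem}

\begin{proof}
We go through the sections in order and record what changes.

\emph{Section~\ref{sec:decouple}.} The mode equation becomes
\[
(\delta+r^2)\Delta\Psi
=\big[\delta(X+2)(X-1)+4D+4\M\big]\Psi+r^2(X-1)(X-2)\Psi .
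\]
The divergence of~\eqref{eq:pq} now gives $(\mu+l+\delta)p=0$. So the
eigenvalue $-l-1$ is replaced by $-l-\delta$, with eigenfunctions proportional
to $r^2\nabla p-(2l+\delta-2)p\,y$. The spaces $\mathcal H_{1,-1-\delta}$,
$\mathcal H_{1,-1}$ and $\mathcal H_{2,-2-\delta}$ are spanned by $y$, by the
$y_ie_j-y_je_i$ and by the $r^2e_i-d\,y_iy$, respectively.

\emph{Section~\ref{sec:taylor}.} The recurrence is
$\alpha_{k+2}a_{k+2}=\beta_ka_k+\delta^{-1}(c_k-1)b_{k-2}$, where $c_k$ and
$b_k$ are as before and
\begin{gather*}
\alpha_k=k(k+\delta)-l(l+\delta),\qquad \nu=l(l+\delta)+4\mu+3(1+\delta),\\
\beta_k=c_k(c_k+5)+\delta^{-1}\big(\nu-(k-1)(k+\delta-3)\big).
\end{gather*}
For $l=0$ we have $\nu>0$. For $l\ge1$ we have $\nu\ge(l-1)(l+\delta-3)\ge0$,
and the first inequality is an equality only for $\mu=-l-\delta$. The radial
ODE has indices $\{l,-l-\delta\}$ at $0$ and $\{0,\frac{d-1}2-\lambda\}$ at
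$\pm1$, and its other finite singular points are $\pm i\sqrt\delta$. A smooth
solution is therefore holomorphic in $|r|<\sqrt\delta$, so
$\limsup|a_k|^{1/k}\le\delta^{-1/2}$.

\emph{Section~\ref{sec:energy}.} We keep the definition~\eqref{eq:E}. The last
term of~\eqref{eq:E2} acquires a factor $\delta^{-1}$. The bound
$\Re(\beta_k\overline{c_k})\ge4|c_k|^2$ holds for $k\ge3$, because then
$k+\delta-3\le\delta(k-2)$. It holds for $k=l=2$ because then $\nu\ge\delta-1$.
These are the only cases in which it is used. Put
$\gamma_k=|c_k|^2/(\delta\alpha_k)$. Since $\alpha_k\le\delta k(k+1)$, we have
$\gamma_k\ge1/(12\delta^2)$, and the proof of Lemma~\ref{lem:mono} gives
\[
E_k\ge\gamma_kE_{k-2}+\frac{|b_{k-2}|^2}{24\delta^2}\qquad(k>l,\ k\ge3).
\]
As $\gamma_k\to\delta^{-1}$, a single positive $E_k$ with $k\ge1$ would imply
$\liminf E_k^{1/k}\ge\delta^{-1/2}$. This is impossible, since
$\limsup|E_k|^{1/k}\le\delta^{-1}$ and $\delta>1$.
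Proposition~\ref{prop:stop} follows.

\emph{Section~\ref{sec:proof}.} The first two cases are unchanged, with
$\mu=-l-\delta$ in place of $\mu=-l-1$. In the third case,
\[
\beta_1=\lambda^2+3\lambda+\frac{4(\mu+1)}{\delta},\qquad
\beta_3=c_3(c_3+5)+2+\frac{4(\mu+1)}{\delta},\qquad
\alpha_3=2\delta+8\le10\delta .
\]
Thus $\delta^{-1}|(c_3-1)b_1|\le\frac{10}3|b_3|$, and $E_3\ge0$ as before. In
the fourth case,
\[
2d\,a_2=(\lambda-1)(\lambda+2),\qquad
\alpha_4a_4=\Big(\lambda+5+\frac{4d}{\delta(\lambda+2)}\Big)b_2 ,
\]
so again $E_2\ge0$. We obtain the same table with $1-r^2/d$ as its last entry,
and conclude as for Theorem~\ref{thm:main}.
\end{proof}

\end{document}
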